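\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}

\title[A Short Proof of the Density of Length Ratios]
{A Short Proof of the Density of Length Ratios on Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $d>0$ be the dimension of the Teichm\"uller space of a finite-type
surface with fixed boundary lengths. Doan and Vo proved that, in positive
genus, any prescribed proportions are realized by the lengths of $d+1$
distinct simple closed geodesics on a dense set of hyperbolic surfaces.
We give a short proof, which also covers genus zero. The main step is to
show that length ratios give local coordinates. We check this at a single
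point, where a sum of lengths is minimal, and analyticity extends it to a
dense set.
\end{abstract}

\maketitle

\section{Introduction}

The lengths of closed geodesics on a hyperbolic surface satisfy many
coincidences. By a theorem of Randol \cite{Randol}, their multiplicities
are unbounded on any closed surface. Simple geodesics behave differently.
McShane and Parlier \cite{MP} showed that their lengths are pairwise
distinct on a generic surface, although two of them agree on a dense set of
surfaces. For one-holed tori, they expected a coincidence of three lengths
to occur only on a nowhere dense set. Doan and Vo \cite{DV} recently
disproved this by means of a general theorem on length ratios.

Let $S$ be a connected oriented surface of genus $g$ with $n$ cusps and $b$
boundary components, and suppose that $q=3g-3+n+b\ge1$. We write
$\mathcal T_{\mathbf L}(S)$ for the Teichm\"uller space of hyperbolic
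structures on $S$ whose boundary is geodesic with given lengths
$\mathbf L$. Its dimension is $d=2q$. A \emph{curve} will mean an isotopy
class of essential interior (that is, non-peripheral) simple closed curves.
The geodesic length of a curve $\gamma$ on $Y$ is $\ell_Y(\gamma)$, and
$\ell(\gamma)$ is the resulting function on $\mathcal T_{\mathbf L}(S)$.

\begin{theorem}\label{thm:main}
Let $r_0,\ldots,r_d$ be positive real numbers. Every nonempty open set
$U\subset\mathcal T_{\mathbf L}(S)$ contains a surface $Y$ with pairwise
distinct curves $\gamma_0,\ldots,\gamma_d$ such that
\[
\frac{\ell_Y(\gamma_0)}{r_0}=\frac{\ell_Y(\gamma_1)}{r_1}
=\cdots=\frac{\ell_Y(\gamma_d)}{r_d}.
\]
\end{theorem}

For $g\ge1$ this is \cite[Theorem~1]{DV}. The case $g=0$ is not covered
there; see \cite[Remark~7]{DV}.

We keep the outline of Doan and Vo: find $d+1$ curves whose length ratios
are local coordinates, approximate multiples of their lengths using Dehn
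twists, and remove the error with Brouwer's theorem. For two curves, the
last two steps go back to \cite[Sections~3 and~5]{MP}, with the
intermediate value theorem in place of Brouwer's.

The difficulty is in the first step. One must rule out a nonzero tangent
vector along which all lengths have the same logarithmic derivative $c$. In
\cite{DV} this is done at every point, through asymptotic expansions of
length differentials on a one-holed torus, an inequality between hyperbolic
functions, and a case analysis of the twist directions. Our observation is
that one point suffices, because a Jacobian of length ratios is analytic
and the theorem only asks for density. We choose a point where a sum of
lengths is minimal. There $c=0$ holds simply because the sum has derivative
zero.

The remaining steps also become shorter. One trace computation supplies
everything we need about twisting, in place of the stairstep estimates of
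\cite{DV}. Distinctness of the curves follows from the independence of the
coordinates, without estimates on intersection numbers.

The device of minimizing the total length of a filling system is
Kerckhoff's \cite{Kerckhoff}, and analyticity is used in
\cite[Section~4]{MP} to prove that coincidences are not generic. Stronger
results on length ratios than the one needed here are known in various
settings. They include Thurston's convex sphere of logarithmic length
differentials \cite[Section~5]{Thurston}, Hamenst\"adt's projective
coordinates for cusped surfaces \cite{Hamenstadt}, and the projective
injectivity results of \cite[Section~2]{MP}. We use none of these, and no
result of \cite{DV}.

\subsection*{Structure of the paper}

Section~\ref{section-preliminaries} contains the trace computation and its
consequence for Dehn twists. Theorem~\ref{thm:main} is proved in
Section~\ref{section-proof}.

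\section{Preliminaries}\label{section-preliminaries}

We recall two textbook facts, and then prove the two lemmas used in the
next section.

\subsection{Coordinates and collars}

Every curve belongs to a pants decomposition $\alpha_1,\ldots,\alpha_q$.
The lengths $a_i=\ell(\alpha_i)$ and the twists $\tau_i$, measured in units
of length, form the Fenchel-Nielsen coordinates
\[
(\mathbf a,\boldsymbol\tau):\mathcal T_{\mathbf L}(S)
\xrightarrow{\ \cong\ }\mathbb R_{>0}^q\times\mathbb R^q .
\]
All length functions are real-analytic in these coordinates; see
\cite[Chapter~II]{Abikoff} and \cite[Chapters~3 and~6]{Buser}. We choose
signs so that applying the Dehn twist $T_{\alpha_i}$ to a curve has the
same effect on its length as replacing $\tau_i$ by $\tau_i+a_i$.

The collar lemma \cite[Chapter~4]{Buser}, applied to the double if there is
boundary, says that curves with $i(\alpha,\beta)>0$ satisfy
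\begin{equation}\label{eq:collar}
\sinh\frac{\ell(\alpha)}2\,\sinh\frac{\ell(\beta)}2\ge1 .
\end{equation}

\subsection{Lengths of dual curves}

Cut $S$ along all the pants curves except $\alpha_i$, and let $W_i$ be the
piece containing $\alpha_i$. It is a one-holed torus or a four-holed
sphere, where a hole may be a cusp. Put $I_i=1$ in the first case and
$I_i=2$ in the second, and choose a \emph{dual curve} $\beta_i\subset W_i$
with $i(\alpha_i,\beta_i)=I_i$. Explicit formulas for its length are
classical (compare \cite[Section~3.3]{Buser}). We need only their shape.

\begin{lemma}\label{lemma:dual}
There are real-analytic functions $P_i>0$, $Q_i>0$ and $R_i$ of $\mathbf a$
alone such that, for every $m\in\mathbb Z$,
\begin{equation}\label{eq:dual}
\cosh\frac{\ell(T_{\alpha_i}^m\beta_i)}2=P_ie^{u}+Q_ie^{-u}+R_i,
\qquad\text{where } u=\frac{I_i(\tau_i+ma_i)}2 .
\end{equation}
\end{lemma}

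\begin{proof}
By our sign convention it suffices to treat $m=0$. The geodesic $\beta_i$
stays in $W_i$, so its length depends only on $\mathbf a$ and $t=\tau_i$.
Fix $\mathbf a$. At $t=0$, realize $\pi_1(W_i)$ as a Fuchsian group in
which $\alpha_i$ has axis $(0,\infty)$. Twisting by $t$ changes the gluing
along $\alpha_i$ by the translation
$E_t=\operatorname{diag}(e^{t/2},e^{-t/2})$ along this axis.

If $W_i$ is a torus, then $\beta_i$ is represented by a matrix
$M\in\mathrm{SL}_2(\mathbb R)$, which the twist replaces by $E_tM$. If
$W_i$ is a sphere, then $\beta_i$ is represented by a product $MN$ with one
factor from the group of each pair of pants, and the twist conjugates the
second group by $E_t$. The respective traces are
\begin{align*}
\tr(E_tM)&=M_{11}e^{t/2}+M_{22}e^{-t/2},\\
\tr(ME_tNE_t^{-1})&=M_{21}N_{12}e^{t}+M_{12}N_{21}e^{-t}
+M_{11}N_{11}+M_{22}N_{22}.
\end{align*}
Since $\beta_i$ cannot be homotoped off $\alpha_i$, neither $M$ nor $N$
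represents a power of $\alpha_i$. Each therefore sends the axis to a
different lift of $\alpha_i$. Distinct lifts of a closed geodesic share no
endpoint, so the images of $0$ and $\infty$ lie outside $\{0,\infty\}$.
Thus all entries of $M$ and $N$ are nonzero.

The trace equals $\pm2\cosh(\ell(\beta_i)/2)$, and by continuity the sign
does not depend on $t$. This gives \eqref{eq:dual} with $P_i,Q_i\ne0$, and
letting $t\to\pm\infty$ shows that both are positive. Finally, the three
equations \eqref{eq:dual} at $t=-1,0,1$ express $P_i,Q_i,R_i$ as fixed
linear combinations of analytic functions of $\mathbf a$.
\end{proof}

\subsection{High powers of Dehn twists}

The next statement is a form of the twist estimates in
\cite[Section~3]{MP} and \cite[Lemma~3]{DV}.

\begin{lemma}\label{lemma:twist}
For every curve $\eta$ and every $w>0$, there are curves $\gamma^{(k)}$,
$k\ge1$, such that $\ell(\gamma^{(k)})/k\to w\,\ell(\eta)$ uniformly on
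compact subsets of $\mathcal T_{\mathbf L}(S)$.
\end{lemma}

\begin{proof}
Take a pants decomposition with $\alpha_1=\eta$. By \eqref{eq:dual},
\[
e^{-mI_1a_1/2}\cosh\frac{\ell(T_\eta^m\beta_1)}2
\longrightarrow P_1e^{I_1\tau_1/2}>0
\qquad(m\to+\infty),
\]
uniformly on compact sets. Since $e^x/2\le\cosh x\le e^x$ for $x\ge0$,
taking logarithms gives $\ell(T_\eta^m\beta_1)=mI_1\ell(\eta)+O(1)$, again
uniformly on compact sets. Let $\gamma^{(k)}=T_\eta^m\beta_1$ with
$m=\lfloor kw/I_1\rfloor$.
\end{proof}

\section{Proof of the Main Theorem}\label{section-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a curve $\eta_0$, and a pants decomposition $\alpha_1,\ldots,\alpha_q$
with dual curves $\beta_1,\ldots,\beta_q$.

\subsection*{1. Base curves from a length minimum}

Consider the positive function
\[
\Phi=\sum_{i=1}^q\bigl(\ell(\alpha_i)+\ell(\beta_i)\bigr).
\]
On a sublevel set of $\Phi$, each $a_i$ is bounded above, and is bounded
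away from zero by \eqref{eq:collar}. On this set $P_i$ and $Q_i$ are
therefore bounded away from zero and $R_i$ is bounded, so \eqref{eq:dual}
with $m=0$ bounds $|\tau_i|$. Hence the sublevel sets are compact, and
$\Phi$ attains its minimum at some surface $Z$.

We claim that the differentials of the ratios $\ell(\gamma)/\ell(\eta_0)$,
as $\gamma$ runs over all curves, span the cotangent space at $Z$. Let $v$
be a tangent vector at $Z$ on which they all vanish. By the quotient rule,
there is a number $c$ with
\[
d\ell(\gamma)(v)=c\,\ell_Z(\gamma)\qquad\text{for every curve }\gamma .
\]
Summing over the $\alpha_i$ and $\beta_i$ gives $c\,\Phi(Z)=d\Phi(v)=0$.
Thus $c=0$, and every curve has length derivative zero along $v$. In
particular $da_i(v)=0$ for all $i$. Differentiating \eqref{eq:dual} along
$v$ now gives
\[
0=\bigl(P_ie^{u}-Q_ie^{-u}\bigr)\,d\tau_i(v).
\]
The first factor is positive for large $m$, so $d\tau_i(v)=0$ for all $i$.
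Therefore $v=0$, which proves the claim.

By the claim, there are curves $\eta_1,\ldots,\eta_d$ for which
\[
H=\left(\frac{\ell(\eta_1)}{\ell(\eta_0)},\ldots,
\frac{\ell(\eta_d)}{\ell(\eta_0)}\right):
\mathcal T_{\mathbf L}(S)\longrightarrow\mathbb R^d
\]
has nonzero Jacobian determinant at $Z$. This determinant is real-analytic
on the connected set $\mathbb R_{>0}^q\times\mathbb R^q$, so it cannot
vanish on all of $U$. Pick $X\in U$ where it is nonzero. The inverse
function theorem gives a compact set $B\subset U$ which $H$ maps
homeomorphically onto a closed ball $D$ with center $H(X)$ and radius
$\varepsilon>0$.

\subsection*{2. The twisted curves}

For $0\le j\le d$, put $w_j=r_j/\ell_X(\eta_j)$. Lemma~\ref{lemma:twist}
provides curves $\gamma_j^{(k)}$ with
$\ell(\gamma_j^{(k)})/k\to w_j\ell(\eta_j)$ uniformly on $B$.

These $d+1$ curves are pairwise distinct once $k$ is large. Otherwise
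$\gamma_i^{(k)}=\gamma_j^{(k)}$ for some $i\ne j$ and infinitely many $k$,
and in the limit $w_i\ell(\eta_i)=w_j\ell(\eta_j)$ on $B$. The ball
$D=H(B)$ would then lie in the affine hyperplane $w_iz_i=w_jz_j$ of
$\mathbb R^d$, where $z_0=1$, which is impossible.

\subsection*{3. Making the ratios exact}

Since $\ell(\eta_0)$ is bounded away from zero on the compact set $B$, the
maps
\[
G_k=\left(\frac{w_0\,\ell(\gamma_1^{(k)})}{w_1\,\ell(\gamma_0^{(k)})},\ldots,
\frac{w_0\,\ell(\gamma_d^{(k)})}{w_d\,\ell(\gamma_0^{(k)})}\right)
\]
converge to $H$ uniformly on $B$. Fix $k$ so large that the curves
$\gamma_j=\gamma_j^{(k)}$ are distinct and $\|H-G_k\|\le\varepsilon$ on
$B$. Then
\[
z\longmapsto H(X)+z-G_k\bigl((H|_B)^{-1}(z)\bigr)
\]
is a continuous map from $D$ to $D$, and Brouwer's theorem gives it a fixed
point $z$. The surface $Y=(H|_B)^{-1}(z)$ lies in $U$ and satisfies
$G_k(Y)=H(X)$. That is,
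\[
\frac{\ell_Y(\gamma_j)}{\ell_Y(\gamma_0)}
=\frac{w_j\,\ell_X(\eta_j)}{w_0\,\ell_X(\eta_0)}=\frac{r_j}{r_0}
\qquad(1\le j\le d).\qedhere
\]
\end{proof}

\begin{remark}
Step~1 produces one family $\eta_0,\ldots,\eta_d$ whose length ratios are
local coordinates on a dense open set. In positive genus, Doan and Vo find
such a family at every point, which is more than Theorem~\ref{thm:main}
requires. Fixed boundary lengths enter our proof in Step~1, both for the
existence of the minimum and for the conclusion $v=0$. We make no claim
when they are allowed to vary.
\end{remark}

\subsection*{AI Use}
This note was written by Claude (Anthropic).

\end{document}
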